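\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\ev}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\osc}{\operatorname{osc}}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{asmp}{Assumption}
\newtheorem{rem}{Remark}

\begin{document}

\title[Time-reversal with singular covariance]{Time-reversal of reflected Brownian motions in the orthant with singular covariance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We describe the time reversal of a Markov reflected Brownian motion (RBM) in the orthant whose covariance matrix has positive diagonal and arbitrary rank. The reflection matrix is any completely-$S$ matrix, the initial law is arbitrary, and no density is assumed. The reversed process has mirrored reflection, an explicit edge term, and a logarithmic-derivative drift taken as a principal value. We give a necessary and sufficient condition for it to be a semimartingale, under a uniqueness hypothesis that is void unless two coordinates share both noise and drift. In the \textsc{Harrison-Reiman} class, the reversal fails to be a semimartingale exactly when two normalized coordinates have the same noise and different drifts. This happens even for a stationary, normally reflected process in the quadrant. We also determine when the change of measure of \textsc{Shkolnikov} and \textsc{Karatzas} gives the reversed law, which they left open for singular covariance.
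\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

Fix $b\in\rr^d$, a nonnegative-definite matrix $A=(a_{ij})$ with positive diagonal, and a matrix $R=(r_{ij})$. A reflected Brownian motion (RBM) with data $(b,A,R)$ is a continuous, adapted, $\rr_+^d$-valued process
\begin{equation}\label{rbm}
X(t)=X(0)+b\,t+W(t)+R\,L(t),\qquad t\ge0,
\end{equation}
on a filtered probability space $(\Omega,\mathcal F,(\mathcal F_t),\pp)$. The process $W$ is an $(\mathcal F_t)$-Brownian motion with covariance $A$. Each $L_i$ is continuous, adapted and nondecreasing, starts at zero, and increases only when $X_i=0$. The rank of $A$ is arbitrary. We always take $R$ to be \emph{completely-$S$}: each principal submatrix $R_{II}$ maps some positive vector to a positive vector. Rescaling the $X_i$ and the $L_i$, we arrange that
\[
a_{ii}=r_{ii}=1,\qquad i=1,\dots,d,
\]
and all conditions on the data refer to this normalization.

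For nonsingular $A$, the RBM exists, is unique in law, and is \textsc{Markov} \cite{TW}. The same holds for every $A$ if $R$ is in the \textsc{Harrison-Reiman} class \cite{HR}, that is, if $\mathrm{Id}-R$ has nonnegative entries and spectral radius below one. For other data we consider any solution that is a \textsc{Markov} process in its own filtration.

\subsection{Time-Reversal}

Reversing a diffusion adds a logarithmic derivative of its marginal law to the drift; see \cite{HP}, \cite{MNS}, and \cite{Ca}, \cite{Pe} for reflection at a smooth boundary. In the orthant, \textsc{Williams} \cite{Wi} treated skew-symmetric data. Particular planar processes were reversed in \cite{Ka} and \cite{FIKP}, the latter including degenerate ones.

The closest work is that of \textsc{Shkolnikov \& Karatzas} \cite{SK}. Their Theorem 1 concerns stationary RBMs with strictly diagonally dominant $A$, under row-sum conditions on $R$ and on a dual matrix $R^*$. It represents the reversed law by a change of measure. It also gives a semimartingale decomposition if the invariant density is positive and $C^2$ on the closed orthant. In their Section 1.3 they single out as open the case of singular $A$ with positive diagonal. Such RBMs arise, for example, as gaps between competing particles \cite{IK}, \cite{FIKR}.

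We solve that case. The semimartingale property can be lost under time reversal, as \textsc{Walsh} \cite{Wa} showed for general processes, and we find exactly when an RBM loses it. Call indices $i,j$ \emph{parallel} if $a_{ij}=1$, that is, if $W_i=W_j$. Parallel indices are \emph{twins} if $b_i=b_j$, and form a \emph{critical pair} if $b_i\ne b_j$. A \emph{class} is a maximal set of parallel indices, and a \emph{twin set} is a maximal set of twins. We write $\one$ for a vector of ones and $'$ for transposition.

\begin{asmp}\label{U}
For every twin set $E$ and every $y\in\rr_+^E$, there is only one continuous nondecreasing $\ell=\ell_y:\rr_+\to\rr_+^E$ with $\ell(0)=0$ such that $y-u\one+R_{EE}\ell(u)\ge0$ for all $u$, and each $\ell_k$ increases only when the $k$-th coordinate of this vector vanishes.
\end{asmp}

Such an $\ell$ always exists \cite{BE}. The assumption is automatic if no two distinct indices are twins, and it holds in the \textsc{Harrison-Reiman} class \cite{HR}. When it fails, formula \eqref{local} below shows that $(X,L)$ is not even locally unique. It cannot be dropped from our criterion (Remark \ref{needU}).

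\subsection{The Main Result}

Fix $T\in(0,\infty)$. Put $\hat X(t)=X(T-t)$, and let $\hat{\mathbb F}=(\hat{\mathcal F}_t)_{0\le t\le T}$ be the usual augmentation of the filtration of $\hat X$. Let $\mu_t$ be the law of $X(t)$, and $G=(0,\infty)^d$.

For a class $J$, let $a_J$ be the column of $A$ common to its members, and set
\[
m_J(x)=\min_{i\in J}x_i,\qquad M_J=m_J(X),\qquad
\Lambda_J(t)=\lim_{\eps\downarrow0}\frac1{2\eps}\int_0^t\one_{\{M_J(s)\le\eps\}}\dd s .
\]
The \emph{mirrored reflection matrix} and the \emph{edge term} are
\[
R^*=2A-R,\qquad H=2\sum_J a_J\Big(\Lambda_J-\sum_{k\in J}L_k\Big).
\]
We shall see that $H$ moves only when two distinct parallel coordinates vanish together. Write $\hat L(t)=L(T)-L(T-t)$, and define $\hat H$ and $\hat\Lambda_J$ likewise. Finally, fix a smooth nondecreasing $\theta$ with $\theta=0$ on $(-\infty,1]$ and $\theta=1$ on $[2,\infty)$, and put $\chi_\eps(x)=\prod_J\theta(m_J(x)/\eps)$.

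\begin{thm}\label{main}
Let $X$ be a \textsc{Markov} RBM with any initial law.

\smallskip\noindent{\rm(a)} There is a Borel function $g$ such that $A\nabla\mu_t=g(t,\cdot)\,\mu_t$ as distributions on $G$, for $0<t\le T$. The limit
\[
\Gamma(t)=\lim_{\eps\downarrow0}\int_0^t\chi_\eps(\hat X(s))\,g(T-s,\hat X(s))\dd s
\]
exists uniformly on $[0,T]$ in probability, and has zero quadratic variation. For an $\hat{\mathbb F}$-Brownian motion $\beta$ with covariance $A$,
\begin{equation}\label{reversed}
\hat X(t)=\hat X(0)-b\,t+\Gamma(t)+\beta(t)+R^*\hat L(t)+\hat H(t),\qquad 0\le t\le T.
\end{equation}

\noindent{\rm(b)} Under Assumption \ref{U}, the following are equivalent:
\begin{itemize}
\item[(i)] $\hat X$ is an $\hat{\mathbb F}$-semimartingale on $[0,T]$;
\item[(ii)] $\int_0^T|g(t,X(t))|\dd t<\infty$ a.s., so that $\Gamma$ is an ordinary integral;
\item[(iii)] $\int_0^T(X_i(t)+X_j(t))^{-1}\dd t<\infty$ a.s., for every critical pair $(i,j)$;
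\item[(iv)] $\int_0^T\log(1+1/X_j(t))\dd L_i(t)<\infty$ a.s., for every critical pair $(i,j)$.
\end{itemize}
\end{thm}

In the setting of part (b), the criterion can often be read off from the data.

\begin{cor}\label{cor1}
If there is no critical pair, then $\hat X$ is a semimartingale and $\ev\int_0^T|g(t,X(t))|\dd t<\infty$. If $R$ is in the \textsc{Harrison-Reiman} class, then, for every initial law, $\hat X$ is a semimartingale if and only if there is no critical pair.
\end{cor}

\begin{cor}\label{cor2}
Suppose that no class has more than two elements. Call a critical pair \emph{trapping} if $b_i>b_j$, $r_{ij}<1$ and $r_{ji}\le1$. If no pair is trapping, then $\hat X$ is a semimartingale. If some pair is trapping, there are starting points for which it is not; when $d=2$, it is then not a semimartingale for any stationary $X$.
\end{cor}

\begin{rem}
Suppose $a_{ij}<1$ for all $i\ne j$. Then $H=0$ and $\hat X$ is a semimartingale, for all $b$ and $R$ and whatever the rank of $A$. No other covariance has this property. Indeed, if $a_{12}=1$, take $R=\mathrm{Id}$ and $b<0$ with $b_1\ne b_2$. By Corollary \ref{cor1}, the stationary RBM
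\[
X_k(t)=\sup_{-\infty<s\le t}\big(b_k(t-s)+W_k(t)-W_k(s)\big),\qquad k=1,\dots,d,
\]
does not reverse to a semimartingale, although each coordinate is reversible. The edge term can also be nonzero: for $d=2$, $R=\mathrm{Id}$ and twins started at the same point, $\Lambda_{\{1,2\}}=L_1=L_2$ and $H=-2L_1\one$.
\end{rem}

\begin{rem}
If $X$ is stationary with density $p$, then $g=A\nabla\log p$. Two details differ from \cite{SK}. The factor in the drift is $A$ rather than $A^{1/2}$. Also, the columns of $R$ are mirrored about those of $A$, which are the normals only when $A$ is diagonal. Theorem \ref{dual} extends the change of measure of \cite{SK} to all our data. It must be restricted to paths that avoid the edges, even for nonsingular $A$ (Remark \ref{correction}).
\end{rem}

\subsection{Preview}

Section \ref{sec2} gives estimates near the edges and solves \eqref{rbm} explicitly near a single twin set. Section \ref{sec3} bounds the total variation of $A\nabla\mu_t$. As in \textsc{Fournier \& Printems} \cite{FP}, we replace the process by an explicit one on a short final time interval; we then sum over dyadic lengths of that interval. Section \ref{sec4} finds the obstruction to the semimartingale property. It uses the expression of a covariation through forward and backward integrals \cite{RV}, \cite{FPS}. Section \ref{sec5} treats the change of measure, and Section \ref{sec6} proves the results above.

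We do not treat coordinates with zero variance. Outside the cases in the two corollaries, our criterion is a condition on the forward paths rather than on the data.

\section{Behavior near the boundary}\label{sec2}

Constants $C$ depend on the data and on $T$; constants $C_\eps$ may also depend on $\eps$. Let $\osc(s,t)$ be the oscillation of $v\mapsto bv+W(v)$ on $[s,t]$. It is independent of $\mathcal F_s$, and $\ev\osc(s,t)^q\le C_q(t-s)^{q/2}$ for $t-s\le T$. The oscillation inequality for completely-$S$ matrices (\cite{BE}; \cite[Theorem 5.1]{Wi4}) states that
\begin{equation}\label{osc}
|X(t)-X(s)|+|L(t)-L(s)|\le\kappa\osc(s,t),\qquad \kappa=\kappa(R).
\end{equation}
It is deterministic and holds for any continuous driving path. The transpose of a completely-$S$ matrix is completely-$S$ \cite[Lemma 3]{RW}. Hence for each index set $I$ there is a vector $\lambda_I>0$ with $\lambda_I'R_{II}>0$.

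Let $D=A\nabla$ be the vector of derivatives along the columns of $A$. For a finite signed measure $\nu$ on $\rr^d$, we take $D\nu$ in the sense of distributions. Its total variation $\|D\nu\|\in[0,\infty]$ is lower semicontinuous under weak convergence of $\nu$. Since $m_J(x+Av)=m_J(x)+a_J'v$, the function
\begin{equation}\label{Dchi}
D\chi_\eps=\sum_Ja_J\,\eps^{-1}\theta'(m_J/\eps)\prod_{J'\ne J}\theta(m_{J'}/\eps)
\end{equation}
is bounded and continuous. Thus $D(\chi_\eps\nu)=\chi_\eps D\nu+\nu D\chi_\eps$ whenever $\|D\nu\|<\infty$.

Let $P_h(x,\cdot)$ be the law of $x+bh+W(h)$. Gaussian integration by parts gives
\begin{equation}\label{gauss}
DP_h(x,\cdot)=-h^{-1}\,\ev\big[W(h);\ x+bh+W(h)\in\cdot\,\big].
\end{equation}

\subsection{Occupation Estimates}

Put $\varphi(u)=\log(1+1/u)$, with $\varphi(0)=\infty$, and $\psi_\eps(u)=\int_0^u\varphi(v+\eps)\dd v$. Uniformly in $\eps$,
\begin{equation}\label{psi}
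\begin{gathered}
0\le\psi_\eps'(u)\le\varphi(u)\le\frac1u,\qquad -\psi_\eps''(u)=\frac1{(u+\eps)(1+u+\eps)},\\
|\psi_\eps(u)-\psi_\eps(v)|\le C(1+|u-v|).
\end{gathered}
\end{equation}
Part (b) of the next lemma is a quantitative form of the boundary property of \textsc{Reiman \& Williams} \cite{RW}, and uses their downward induction.

\begin{lemma}\label{occ}
{\rm(a)} $\ev\int_0^T\one_{\{X_i\le r\}}\dd t\le Cr$ for all $i$ and all $r>0$.

{\rm(b)} If $i,j$ are not parallel, then
\[
\ev\int_0^T\frac{\mathrm dt}{X_i+X_j}<\infty,\qquad \ev\int_0^T\varphi(X_j)\dd L_i<\infty .
\]
\end{lemma}

\begin{proof}
For (a), apply \textsc{It\^o}'s formula to $f(X_i)$ with $f'(u)=u\wedge r$, and use \eqref{osc}.

For (b), let $f(x)=(x_i^2+x_j^2+\eps^2)^{1/2}$. Then $|\nabla f|\le1$, and on the orthant
\[
\operatorname{tr}(A\nabla^2f)=\frac{x_i^2+x_j^2-2a_{ij}x_ix_j+2\eps^2}{f^3}\ge\frac{1-a_{ij}^+}{f}.
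\]
\textsc{It\^o}'s formula, \eqref{osc} and $\eps\downarrow0$ give the first bound.

For $I\supset\{i,j\}$ put $U_I=\lambda_I'X_I$. We show by downward induction on $I$ that $\ev\int_0^T\varphi(U_I)\dd L_k<\infty$ for all $k$. If $k\notin I$, then $U_I$ and $U_{I\cup\{k\}}$ are comparable on the support of $\mathrm dL_k$, and the induction hypothesis applies.

For $k\in I$, apply \textsc{It\^o}'s formula to $\psi_\eps(U_I)$. By \eqref{psi}, \eqref{osc} and the first bound, its increment and its $\mathrm dt$ terms have expectations bounded in $\eps$. So do the terms in $\mathrm dL_k$ with $k\notin I$. What remains is $\sum_{k\in I}(\lambda_I'R_{II})_k\,\ev\int_0^T\psi_\eps'(U_I)\dd L_k$, whose coefficients are positive. Letting $\eps\downarrow0$ completes the induction. The case $I=\{i,j\}$, $k=i$ is the second bound.
\end{proof}

By (a), $X(t)\in G$ for almost every $t$. Therefore $W(t)-W(s)=\int_s^t\one_G(X)\dd X-b(t-s)$. Up to null sets, \emph{the increments of $W$ on an interval are thus functions of the path of $X$ on that interval.}

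\begin{lemma}\label{loc}
Let $J$ be a class and $W_J$ its common Brownian motion.

{\rm(a)} $\Lambda_J$ exists, and $M_J-W_J-\Lambda_J$ has variation measure at most $C(\mathrm dt+\sum_{k\notin J}\mathrm dL_k)$.

{\rm(b)} $C^{-1}\mathrm d\Lambda_J\le\sum_{k\in J}\mathrm dL_k\le C\dd\Lambda_J$. The measures $\mathrm d\Lambda_J$ and $\sum_{k\in J}\mathrm dL_k$ agree off the set of times at which two coordinates in $J$ vanish.

{\rm(c)} As $\eps\downarrow0$, $\int_0^tD\chi_\eps(X)\dd s\to2\sum_Ja_J\Lambda_J(t)$ uniformly on $[0,T]$, a.s. Moreover, $\ev\int_0^T|D\chi_\eps(X)|\dd s\le C$.
\end{lemma}

\begin{proof}
The process $V=M_J-W_J$ is a minimum of continuous processes of finite variation. The variation of such a process does not charge its zero set. Applying this to $X_k-M_J$ shows that
\begin{equation}\label{dV}
\mathrm dV=b_k\dd t+\mathrm d(RL)_k\quad\text{on }\{M_J=X_k\},\qquad k\in J.
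\end{equation}
By \textsc{Tanaka}'s formula \cite[Section VI.1]{RY}, $\Lambda_J=\int\one_{\{M_J=0\}}\dd V$ is half the right local time of $M_J$ at zero. This gives (a).

Split time according to the set $I$ of vanishing coordinates. If $I$ meets two classes, these times carry no $\mathrm dL$ by Lemma \ref{occ}(b), and hence no $\mathrm d\Lambda_J$. If $\emptyset\ne I\subset J$, then \eqref{dV} reads $\one\dd\Lambda_J=R_{II}\dd L_I$ at these times. Multiplying by $\lambda_I'$ gives the inequalities in (b), and the case $|I|=1$ gives the equality.

The occupation formula gives $\eps^{-1}\int_0^t\theta'(M_J/\eps)\dd s\to2\Lambda_J(t)$. The convergence is uniform, by monotonicity in $t$ and continuity of the limit. Omitting the products in \eqref{Dchi} costs at most a constant times a sum of terms
\[
\eps^{-1}\int_0^T\one_{\{X_i+X_j\le4\eps\}}\dd s\le4\int_0^T\frac{\one_{\{X_i+X_j\le4\eps\}}}{X_i+X_j}\dd s
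\]
with $i,j$ not parallel. These tend to zero by Lemma \ref{occ}(b). The last claim follows from Lemma \ref{occ}(a).
\end{proof}

\subsection{The Local Models}

Assumption \ref{U} is in force in this subsection. Fix a twin set $E$, with common drift $b_E$, Brownian motion $W_E$ and column $a_E$. Let $R_E$ consist of the columns of $R$ indexed by $E$. The oscillation inequality makes the functions $\ell_y$ uniformly \textsc{Lipschitz}. By compactness and uniqueness, they depend continuously on $y$.

Put $w(t)=b_Et+W_E(t)$ and $S(t)=\max_{s\le t}(-w(s))$. For $x\in\rr^d$ with $x_E\ge0$, define
\begin{equation}\label{local}
Z(t)=x+b\,t+W(t)+R_E\,l(t),\qquad l(t)=\ell_{x_E}(S(t)).
\end{equation}
Let $P_h^E(x,\cdot)$ be the law of $Z(h)$, and put $\omega_h(m)=\min(h^{-1/2},\,h^{1/2}m^{-2})$.

\begin{lemma}\label{model}
{\rm(a)} Up to any stopping time, \eqref{local} is the only adapted solution from $x$ of the equation obtained from \eqref{rbm} by keeping only the constraints and regulators indexed by $E$. In particular, the kernels $P_h^E$ form a semigroup.

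{\rm(b)} For $0<h\le T$,
\[
\|DP_h^E(x,\cdot)\|\le Ch^{-1/2},\qquad \|D(P_h^E-P_h)(x,\cdot)\|\le C\omega_h\big(\min_{k\in E}x_k\big).
\]
\end{lemma}

\begin{proof}
(a) In \eqref{local}, $Z_E=\big(x_E-S\one+R_{EE}\ell_{x_E}(S)\big)+(w+S)\one$. Both terms are nonnegative, and $S$ increases only when $w+S=0$. So \eqref{local} is a solution.

Conversely, let $(Z,l)$ be a solution and $m=\min_{k\in E}Z_k$. The process $m-w$ has finite variation and moves only on $\{m=0\}$. By \textsc{Tanaka}'s formula it is nondecreasing, so \textsc{Skorokhod}'s lemma gives $m=w+\max(S,m(0))$. Thus $\mathrm dl$ is carried by $\{w=-S\}$. In an open interval on which $S$ is constant, such times are local minima of $w$, and there are only countably many. Hence $l=\ell(S)$ for a continuous nondecreasing $\ell$. At times with $w=-S=-u$ we have $Z_E=x_E-u\one+R_{EE}\ell(u)$. So $\ell$ solves the problem in Assumption \ref{U} on the range of $S$. It extends to a solution on $\rr_+$, and therefore equals $\ell_{x_E}$.

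(b) Write $S=S(h)$. It suffices to prove that, for every Borel $\phi:\rr_+\to\rr^d$ and $m\ge0$,
\begin{equation}\label{kernel}
\|D\pi\|\le C\omega_h(m),\qquad \pi=\pp\big(W(h)+\phi(S)\in\cdot\,,\ S\ge m\big).
\end{equation}
Indeed, $m=0$ gives the first estimate. The second follows because $l(h)=0$ on $\{S<\min_Ex_k\}$.

Write $W=a_EW_E+W^\perp$, where $W^\perp$ is independent of $W_E$, and split $D=(A-a_Ea_E')\nabla+a_E\,a_E'\nabla$. Integration by parts in $W^\perp$ bounds the contribution of the first part by $Ch^{-1/2}\pp(S\ge m)\le C\omega_h(m)$.

The operator $a_E'\nabla$ differentiates in $w(h)$ with $S$ held fixed. The pair $(w(h),S)$ has density
\[
q(v,s)=\frac{2z}{\sqrt{2\pi h^3}}\exp\Big(-\frac{z^2}{2h}+b_Ev-\frac{b_E^2h}2\Big)\one_{\{s>0,\ v>-s\}},\qquad z=2s+v.
\]
On its support $z\ge\max(s,|v|)$. There $q\le Ch^{-1}e^{-z^2/4h}$ and $|\partial_vq|\le Ch^{-3/2}e^{-z^2/4h}$. The variation of $q(\cdot,s)$ on $\rr$, including its jump at $-s$, is therefore at most $Ch^{-1}e^{-s^2/4h}$. Integrating over $s\ge m$ proves \eqref{kernel}.
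\end{proof}

\section{Derivatives of the marginal laws}\label{sec3}

\subsection{In the Interior}

\begin{lemma}\label{interior}
The function $g$ of Theorem \ref{main}(a) exists, and for $0<t\le T$,
\[
D(\chi_\eps\mu_t)=\big(\chi_\eps g(t,\cdot)+D\chi_\eps\big)\mu_t,\qquad\|D(\chi_\eps\mu_t)\|\le C_\eps t^{-1/2}.
\]
\end{lemma}

\begin{proof}
Put $\chi=\chi_\eps$, $h_n=2^{-n}t$ and $\Delta_n=W(t)-W(t-h_n)$. Let $\nu_n$ be the law of $Z_n=X(t-h_n)+bh_n+\Delta_n$. Both $Z_n-\Delta_n$ and $Z_{n-1}-\Delta_n$ are $\mathcal F_{t-h_n}$-measurable. So \eqref{gauss} gives
\[
D(\nu_n-\nu_{n-1})=-h_n^{-1}\,\ev\big[\Delta_n(\delta_{Z_n}-\delta_{Z_{n-1}})\big].
\]
If $Z_n\ne Z_{n-1}$, then $X$ visits $\partial G$ during $[t-h_{n-1},t]$. If also one of these two points is in the support of $\chi$, then $\osc(t-h_{n-1},t)\ge\eps/C$ by \eqref{osc}. The moment bounds on $\osc$ yield
\[
\|\chi(\nu_n-\nu_{n-1})\|+\|D(\chi(\nu_n-\nu_{n-1}))\|\le C_\eps h_n^{1/2}.
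\]
Moreover, $\|D(\chi\nu_0)\|\le C_\eps t^{-1/2}$ and $Z_n\to X(t)$. Hence $\chi\nu_n\to\chi\mu_t$ and $D(\chi\nu_n)\to D(\chi\mu_t)$ in total variation, and the norm bound follows.

Let $B$ be a Borel set and $a_k$ a column of $A$. By Gaussian smoothing, $u\mapsto(\chi\nu_n)(B+ua_k)$ is $C^1$, with derivative $D_k(\chi\nu_n)(B+ua_k)$. Both converge uniformly in $u$, so the same is true for $\chi\mu_t$. If $\mu_t(B)=0$, this nonnegative function has a minimum at $u=0$, whence $D_k(\chi\mu_t)(B)=0$. As $\eps$ is arbitrary, $D\mu_t\ll\mu_t$ on $G$. Both are measurable kernels in $t$, so the density $g$ has a jointly Borel version. We set $g=0$ on $\partial G$.
\end{proof}

\subsection{Up to the Boundary}

Let $\rho(x)$ be the minimum of $1$ and of all sums $x_i+x_j$ with $i,j$ in different twin sets. To handle integrals that are finite only almost surely, we use a weight
\[
K(t)=\exp\Big(-\int_0^tc(X(s))\dd s\Big),\qquad\mu_t^K=\ev[K(t);\,X(t)\in\cdot\,].
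\]
Here $c\ge0$ is any Borel function for which $K(T)>0$ a.s.

\begin{prop}\label{BV}
Under Assumption \ref{U},
\[
\int_0^T\|D\mu_t^K\|\dd t\le C+C\,\ev\int_0^T\frac{K(s)}{\rho(X(s))}\dd s.
\]
\end{prop}

\begin{proof}
Let $E(x)$ be the twin set of the first smallest coordinate of $x$. Then $x_k\ge\rho(x)/2$ for $k\notin E(x)$. For $h\le t$ define
\[
\nu_{t,h}=\ev\big[K(t-h)\,P_h^{E(X(t-h))}(X(t-h),\cdot)\big].
\]
Then $\nu_{t,h}\to\mu_t^K$ weakly as $h\downarrow0$, and $\|D\nu_{t,h}\|\le Ch^{-1/2}$.

\smallskip\noindent\emph{Step 1: consecutive scales.} Let $2h\le t$. Put $s=t-2h$, $s'=t-h$, $E=E(X(s))$, $E'=E(X(s'))$ and $r=\rho(X(s))$. Let $Z$ be the position at time $s'$ of the local model for $E$, started from $X(s)$ at time $s$ and driven by $W$. By the semigroup property,
\[
\nu_{t,2h}=\ev[K(s)P_h^E(Z,\cdot)],\qquad \nu_{t,h}=\ev[K(s')P_h^{E'}(X(s'),\cdot)].
\]
On the event $\{\kappa\osc(s,s')\le r/4\}$, the coordinates outside $E$ stay at least $r/4$ during $[s,s']$. Lemma \ref{model}(a) then gives $Z=X(s')$. If $E'=E$, the two kernels coincide. If $E'\ne E$, all coordinates of $X(s')$ are at least $r/4$. Comparing both kernels with $P_h$, we see that $D$ of their difference has norm at most $C\omega_h(r)$.

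The complementary event has conditional probability at most $C\min(1,h/r^2)$ given $\mathcal F_s$. On it we use the bound $Ch^{-1/2}$ for each kernel. Altogether,
\begin{equation}\label{step}
\|D(\nu_{t,h}-\nu_{t,2h})\|\le C\,\ev\big[K(s)\,\omega_h(\rho(X(s)))\big]+Ch^{-1/2}\,\ev[K(s)-K(s')].
\end{equation}

\smallskip\noindent\emph{Step 2: summation.} Use the scales $h=2^{-n}T$. At the largest such $h\le t$ we have $\|D\nu_{t,h}\|\le Ct^{-1/2}$. By lower semicontinuity, $\|D\mu_t^K\|$ is at most $Ct^{-1/2}$ plus the sum of \eqref{step} over the scales with $2h\le t$. Now integrate in $t$, using
\[
\sum_h\omega_h(r)\le\frac Cr,\qquad\int_{2h}^T\big(K(t-2h)-K(t-h)\big)\dd t\le h.\qedhere
\]
\end{proof}

\subsection{Integration by Parts}

The \textsc{Markov} property enters only here.

\begin{lemma}\label{ibp}
Let $X$ be \textsc{Markov}, $\chi=\chi_\eps$ and $0\le s<t\le T$. If $\xi$ is $\hat{\mathcal F}_{T-t}$-measurable and $|\xi|\le1$, then
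\begin{align}
\Big|\ev\Big[K(T)\,\xi\int_s^t\chi(X)\dd W\Big]\Big|&\le\int_s^t\|D(\chi\mu_r^K)\|\dd r,\label{ibp1}\\
\ev\Big[\xi\int_s^t\chi(X)\dd W\Big]&=-\ev\Big[\xi\int_s^t(\chi g+D\chi)(r,X(r))\dd r\Big].\label{ibp2}
\end{align}
\end{lemma}

\begin{proof}
For $s<r<t-h$, put $\Delta=W(r+h)-W(r)$ and
\[
\Phi_h(r)=h^{-1}\,\ev[K(T)\,\xi\,\chi(X(r))\,\Delta].
\]
By the stochastic \textsc{Fubini} theorem, $h^{-1}\int_s^{t-h}\chi(X(r))\Delta\dd r\to\int_s^t\chi(X)\dd W$ in $L^2$. So the expectation in \eqref{ibp1} is the limit of $\int_s^{t-h}\Phi_h(r)\dd r$ as $h\downarrow0$.

Recall that $\Delta$ is a function of the path of $X$ on $[r,r+h]$. By the \textsc{Markov} property, we may replace $K(T)\xi$ in $\Phi_h(r)$ by $K(r+h)\,u(X(r+h))$, where
\[
u(X(r+h))=\ev\big[\xi K(T)/K(r+h)\,\big|\,X(r+h)\big],\qquad|u|\le1.
\]
Extend $u$ by zero outside the orthant.

Next replace $K(r+h)$ by $K(r)$. After integration in $r$, the error is at most $\ev\sup_r|\Delta|$, which tends to zero. Then replace $X(r+h)$ by $X(r)+bh+\Delta$. When $\chi(X(r))\ne0$, these differ only if $\osc(r,r+h)\ge\eps/C$. The error in $\Phi_h(r)$ is thus at most $C_\eps h^{1/2}$.

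By \eqref{gauss}, the resulting expression is $-\int u\dd D((\chi\mu_r^K)P_h)$. Since $D$ commutes with convolution, its modulus is at most $\|D(\chi\mu_r^K)\|$. This proves \eqref{ibp1}.

When $K\equiv1$, Lemma \ref{interior} identifies the same expression as
\[
-\ev\big[(\chi g+D\chi)(r,X(r))\;u(X(r)+bh+\Delta)\big].
\]
Restoring $X(r+h)$ as the argument of $u$ costs at most $C_\eps r^{-1/2}h$, because $\osc(r,r+h)$ is independent of $\mathcal F_r$. The \textsc{Markov} property then lets us replace $u(X(r+h))$ by $\xi$. This gives \eqref{ibp2}.
\end{proof}

\section{The obstruction}\label{sec4}

This section uses neither the \textsc{Markov} property nor Assumption \ref{U}. The process $\hat W(t)=W(T-t)-W(T)$ is $\hat{\mathbb F}$-adapted, and
\begin{equation}\label{hatX}
\hat X(t)=\hat X(0)-b\,t+\hat W(t)-R\hat L(t).
\end{equation}
So $\hat X$ is a semimartingale if and only if $\hat W$ is. Suppose this is so, and let $\phi$ be a bounded continuous function such that $\phi(X)$ is a forward semimartingale. Comparing \textsc{Riemann} sums gives
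\begin{equation}\label{back}
\int_0^t\phi(\hat X)\dd\hat W=-\int_{T-t}^T\phi(X)\dd W-\int_{T-t}^T\mathrm d\langle\phi(X),W\rangle .
\end{equation}

Fix a class $J$ and write $M=M_J$. Fix also a process
\[
Y=v'X-y_0,\qquad\text{where }Av=0,\quad\delta:=v'b>0,\quad y_0\in\rr.
\]
Then $\mathrm dY=\delta\dd t+v'R\dd L$. Constants may now depend on $v$. For $h=2^{-n}$, $n\ge0$, put $\Theta_h=\prod_{k\notin J}\theta(h^{-1/4}X_k)$ and
\[
U_h(t)=\int_0^t\Theta_h\one_{\{|Y|\le h\}}\dd\Lambda_J,\qquad
B_h(t)=h^{-1/2}\int_0^t\Theta_h\one_{\{h\le Y\le2h,\ M\le\sqrt h\}}\dd s.
\]
An excursion of $M$ of duration comparable to $h$ lets $Y$ drift by an amount comparable to $h$. This is the reason for the following comparison.

\begin{lemma}\label{compare}
{\rm(a)} For every stopping time $\tau\le T$, $\ \ev U_h(\tau)\le C\,\ev B_h(\tau)+Ch^{1/4}$.

{\rm(b)} If $\sum_hU_h(T)<\infty$ a.s., then $\int_0^T\varphi(|Y|)\dd\Lambda_J<\infty$ a.s.
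\end{lemma}

\begin{proof}
(a) The function $f(m)=m((1-m^2)^+)^3$ is $C^2$ on $\rr_+$, with $f(0)=0$, $f'(0)=1$ and $f''\ge-18f$. Choose a $C^1$ function $\gamma\ge0$ supported in $[-2,2]$, with $\gamma\ge1$ on $[-1,1]$ and $\delta\gamma'\ge9\gamma$ on $(-\infty,1]$. On that half-line, a multiple of $((y+2)^+)^2e^{9y/\delta}$ will do. Then
\[
\Psi(m,y):=\tfrac12f''(m)\gamma(y)+\delta f(m)\gamma'(y)\ge-C\one_{\{m\le1,\ 1\le y\le2\}}.
\]
Apply \textsc{It\^o}'s formula to $F=\sqrt h\,f(M/\sqrt h)\,\gamma(Y/h)\,\Theta_h$, using Lemma \ref{loc}(a).

The regulators $L_k$ with $k\notin J$ contribute nothing, since $\Theta_h$ vanishes near their faces. Those with $k\in J$ act only when $M=0$, where $f$ vanishes. The only boundary term is therefore $\gamma(Y/h)\Theta_h\dd\Lambda_J\ge\mathrm dU_h$. The coefficient of $\mathrm dt$ is
\[
h^{-1/2}\,\Theta_h\,\Psi(M/\sqrt h,\,Y/h)+O(h^{-1/4})\one_{\{M\le\sqrt h\}}.
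\]
The error here collects the drift of $M$ and all terms with derivatives of $\theta$. Its expected integral is $O(h^{1/4})$ by Lemma \ref{occ}(a). Since $|F|\le C\sqrt h$, the claim follows.

(b) We have $\varphi(|Y|)\le C+C\sum_h\one_{\{|Y|\le h\}}$ and $\sum_h(1-\Theta_h)\le C\sum_{k\notin J}(1+\varphi(X_k))$. The last expression is $\mathrm d\Lambda_J$-integrable by Lemmas \ref{occ}(b) and \ref{loc}(b).
\end{proof}

\begin{prop}\label{necessary}
If $\hat X$ is a semimartingale, then $\int_0^T\varphi(|Y|)\dd\Lambda_J<\infty$ a.s.
\end{prop}

\begin{proof}
Apply \eqref{back} to $\phi_\eta(X)=\arctan(M/\sqrt{|Y|+\eta})$, $\eta>0$. These integrands are uniformly bounded, so both stochastic integrals are bounded in probability as $\eta\downarrow0$. As $Y$ has finite variation, the same is then true of
\[
\langle\phi_\eta(X),W_J\rangle(T)=\int_0^T\frac{\sqrt{|Y|+\eta}}{|Y|+\eta+M^2}\dd t.
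\]
By \textsc{Fatou}'s lemma, $\int_0^T\one_{\{Y\ne0\}}\sqrt{|Y|}\,(|Y|+M^2)^{-1}\dd t<\infty$ a.s. The integrand is at least $h^{-1/2}/3$ when $h\le Y\le2h$ and $M\le\sqrt h$. Hence $\sum_hB_h$ is finite and continuous on $[0,T]$.

Let $\tau_N$ be the first time this sum reaches $N$, or $T$ if it does not. Lemma \ref{compare}(a) gives $\ev\sum_hU_h(\tau_N)<\infty$. Almost surely $\tau_N=T$ for large $N$, so Lemma \ref{compare}(b) applies.
\end{proof}

\begin{rem}\label{needU}
Theorem \ref{main}(b) fails without Assumption \ref{U}. Take $W=(B,B,-B)'$ for a standard Brownian motion $B$, and
\[
b=X(0)=\begin{pmatrix}0\\0\\1\end{pmatrix},\qquad R=\begin{pmatrix}1&1&0\\1&1&0\\-2&-1&1\end{pmatrix}.
\]
There is no critical pair. Let $M=B+\Lambda$ be the reflection of $B$ at zero. Let $Y(t)=t-\Lambda(t)+N(t)$ be the reflection of $t-\Lambda(t)$ on the lower barrier $(M-1)^+$. Put $L_2=\int\one_{\{M<1\}}\dd N$, $L_3=N-L_2$ and $L_1=\Lambda-L_2$. Since $\one_{\{Y=0\}}\dd Y=0$ and $\mathrm d\Lambda$ is singular, $\mathrm dL_2=\one_{\{Y=0\}}\dd\Lambda$. Hence $X=(M,M,1+Y-M)'$ is a \textsc{Markov} RBM with these data. Here $Y=X_1+X_3-1$, and $L_2(T)>0$ with positive probability. By Proposition \ref{necessary}, $\hat X$ is not a semimartingale.
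\end{rem}

\section{Duality}\label{sec5}

Let $\partial_2$ be the set of points of the orthant with at least two zero coordinates. For a path, let $\zeta$ be the limit of its first entrance times into shrinking neighborhoods of $\partial_2$. For any reflection matrix with unit diagonal, reflecting off one face at a time gives a pathwise unique solution before $\zeta$. Let $(\tilde X,\tilde L)$, under $\tilde\pp^y$, be this solution for the data $(-b,A,R^*)$ and the starting point $y\in G$. The matrix $R^*$ need not be completely-$S$.

\begin{thm}\label{dual}
Let $X$ be an RBM whose initial law has a density $p$. For every Borel functional $F\ge0$ of paths on $[0,T]$,
\begin{equation}\label{FK}
\ev\big[F(\hat X);\ X\text{ avoids }\partial_2\text{ on }[0,T]\big]
=\int_G\tilde\ev^y\Big[F(\tilde X)\,p(\tilde X(T))\,e^{-2b'\tilde L(T)};\ \zeta>T\Big]\dd y.
\end{equation}
Suppose that $X$ is stationary, and let $\tilde X(0)$ have density $p$ under $\tilde\pp$. Then
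\[
\mathrm d\mathbb Q=\one_{\{\zeta>T\}}\,e^{-2b'\tilde L(T)}\,\frac{p(\tilde X(T))}{p(\tilde X(0))}\dd\tilde\pp
\]
is a subprobability measure. It is a probability measure if and only if $X$ a.s.\ avoids $\partial_2$, and then $\tilde X$ under $\mathbb Q$ has the law of $\hat X$.
\end{thm}

\begin{proof}
\emph{Step 1: one face.} Let $Z$ be reflected only at the face $i$, with regulator $l$ and direction $R_i$. Run it on $[0,h]$ from \textsc{Lebesgue} measure on $\{x_i\ge0\}$.

If $b_i=0$, then $Z_i$ is reversible, and its reversal has regulator $\hat l$. A drift $b_i$ adds the \textsc{Girsanov} density $\exp(b_i(Z_i(h)-Z_i(0)-l(h))-b_i^2h/2)$. In terms of the reversed path, this is the density for drift $-b_i$, multiplied by $e^{-2b_i\hat l(h)}$.

The tangential part is
\[
Z^\perp(t):=Z(t)-a_iZ_i(t)=Z^\perp(0)+(b-a_ib_i)t+W^\perp(t)+(R_i-a_i)\,l(t),
\]
where $W^\perp=W-a_iW_i$ is independent of $Z_i$. Given $(Z_i,W^\perp)$, the point $Z^\perp(h)$ is again distributed by \textsc{Lebesgue} measure. Reversal changes the sign of $b-a_ib_i$, and turns $R_i-a_i$ into $a_i-R_i=R_i^*-a_i$. So the reversal of $Z$ is the half-space process with data $(-b,A,R_i^*)$, started from \textsc{Lebesgue} measure and weighted by $e^{-2b_i\hat l(h)}$.

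\smallskip\noindent\emph{Step 2: concatenation.} Divide $[0,T]$ into $2^n$ equal closed intervals. Let $\Omega_n$ be the set of paths in the orthant that touch at most one face in each interval. Partition $\Omega_n$ according to which face, if any, is touched in each interval. On each part, $X$ and $\tilde X$ are concatenations of half-space processes.

Applying Step 1 to one interval after another proves \eqref{FK}, with both sides restricted to $\Omega_n$, for products of functionals of the segments. A monotone class argument extends it to all $F$. The sets $\Omega_n$ are invariant under reversal and increase to the set of paths avoiding $\partial_2$. This proves \eqref{FK}.

In the stationary case $\hat X(0)$ has density $p$, so the set $\{y:p(y)=0\}$ contributes nothing to \eqref{FK}. The claims about $\mathbb Q$ follow.
\end{proof}

\begin{rem}\label{correction}
The first assertion of \cite[Theorem 1]{SK} has no restriction to paths avoiding $\partial_2$, and it does not hold as stated. Take $d=2$, $A=\mathrm{Id}$, $b=-\one$ and $r_{12}=r_{21}=-1/2$. These data satisfy the assumptions there, and $r^*_{12}=r^*_{21}=1/2$. A driftless RBM in a wedge reaches the corner if and only if the sum of its reflection angles, measured toward the corner, is positive \cite{VW}. By \textsc{Girsanov}'s theorem and stationarity, $X$ hits the corner during $[0,T]$ with positive probability, whereas $\tilde X$ never does. So the law of $\hat X$ is not absolutely continuous with respect to that of $\tilde X$. Theorem \ref{main} does apply to this example.
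\end{rem}

\section{Proof of the main result}\label{sec6}

\begin{proof}[Proof of Theorem \ref{main}(a)]
Lemma \ref{interior} provides $g$. By \eqref{ibp2},
\[
N^\eps(t)=-\int_{T-t}^T\chi_\eps(X)\dd W-\int_{T-t}^T(\chi_\eps g+D\chi_\eps)(r,X(r))\dd r
\]
is a continuous $\hat{\mathbb F}$-martingale. Sums of squared increments do not depend on the direction of time. Hence
\[
\langle N^\eps\rangle(t)=A\int_0^t\chi_\eps^2(\hat X)\dd s,\qquad
\langle N^\eps-N^\eta\rangle(t)=A\int_0^t(\chi_\eps-\chi_\eta)^2(\hat X)\dd s.
\]
Since $X$ spends no time on $\partial G$, the $N^\eps$ converge uniformly in $L^2$ to a continuous martingale $\beta$ with $\langle\beta\rangle(t)=At$. By \textsc{L\'evy}'s theorem, $\beta$ is an $\hat{\mathbb F}$-Brownian motion.

The first term of $N^\eps$, call it $\hat W^\eps$, converges to $\hat W$. Together with Lemma \ref{loc}(c), this shows that $\Gamma$ exists and that
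\[
\hat W=\beta+\Gamma+2\sum_Ja_J\hat\Lambda_J=\beta+\Gamma+2A\hat L+\hat H.
\]
Substitution in \eqref{hatX} gives \eqref{reversed}.

Finally, $\Gamma$ differs from $(\hat W-\hat W^\eps)-(\beta-N^\eps)$ by a continuous process of finite variation. Each of the two terms has quadratic variation $A\int_0^t(1-\chi_\eps)^2(\hat X)\dd s$, which tends to zero with $\eps$. So $\Gamma$ has zero quadratic variation, in probability along deterministic partitions.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(b)]
\emph{(i)$\Leftrightarrow$(ii).} By \eqref{reversed}, (ii) implies (i). Assume (i), and let $V$ be the finite-variation part of $\hat W$. Since $\mathrm d\langle\chi_\eps(X),W\rangle=D\chi_\eps(X)\dd t$, formula \eqref{back} gives
\[
\int_0^t\chi_\eps(\hat X)\dd\hat W=N^\eps(t)+\int_0^t(\chi_\eps g)(T-s,\hat X(s))\dd s.
\]
The last integral therefore equals $\int_0^t\chi_\eps(\hat X)\dd V$. Its total variation is at most that of $V$, and $\eps\downarrow0$ gives (ii).

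\smallskip\noindent\emph{(i)$\Rightarrow$(iv).} Let $(i,j)$ be a critical pair in the class $J$. Apply Proposition \ref{necessary} to $Y=\pm(X_i-X_j)$, with the sign that makes $\delta$ positive. On the support of $\mathrm dL_i$ we have $|Y|=X_j$, and $\mathrm dL_i\le C\dd\Lambda_J$ by Lemma \ref{loc}(b).

\smallskip\noindent\emph{(iv)$\Rightarrow$(iii).} Let $U=X_i+X_j$ for a critical pair. For any index $k$, at least one of $i,j$ lies outside the twin set of $k$. So (iv) and Lemma \ref{occ}(b) give $\sum_k\int_0^T\varphi(U)\dd L_k<\infty$ a.s. Let $\tau_N$ be the first time the running sum reaches $N$, or $T$ if it does not. By Lemma \ref{occ}(a), $\ev\int_0^T\varphi(U)\dd t<\infty$.

Apply \textsc{It\^o}'s formula to $\psi_\eps(U)$ on $[0,\tau_N]$, noting that $\langle U\rangle(t)=4t$. By \eqref{psi}, $\ev\int_0^{\tau_N}|\psi_\eps''(U)|\dd t$ is bounded in $\eps$. Hence $\int_0^{\tau_N}(U(1+U))^{-1}\dd t<\infty$ a.s. Letting $N\to\infty$ gives (iii).

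\smallskip\noindent\emph{(iii)$\Rightarrow$(i).} By (iii) and Lemma \ref{occ}(b), $\int_0^T\rho(X)^{-1}\dd t<\infty$ a.s. So we may take $c=1/\rho$ in the definition of $K$. Then $\int_0^TK\rho(X)^{-1}\dd s=1-K(T)\le1$, and Proposition \ref{BV} gives $\int_0^T\|D\mu_t^K\|\dd t\le C$. By Lemma \ref{loc}(c), $\int_0^T\|D(\chi_\eps\mu_t^K)\|\dd t\le C$ uniformly in $\eps$.

Let $0=t_0<\dots<t_n=T$, and let $\xi_k$ be $\hat{\mathcal F}_{t_k}$-measurable with $|\xi_k|\le1$. Sum \eqref{ibp1} over the intervals $[T-t_{k+1},T-t_k]$ and let $\eps\downarrow0$. This yields
\[
\sum_k\big|\ev\big[K(T)\,\xi_k\,(\hat W(t_{k+1})-\hat W(t_k))\big]\big|\le C.
\]
So $\hat W$ is a quasimartingale under the probability measure with density $K(T)/\ev K(T)$. By \textsc{Rao}'s theorem it is a semimartingale under that measure, and hence under the equivalent measure $\pp$; see \cite[Chapters II and III]{Pr}.
\end{proof}

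\begin{proof}[Proof of Corollary \ref{cor1}]
Without critical pairs, Lemma \ref{occ}(b) gives $\ev\int_0^T\rho(X)^{-1}\dd t<\infty$. Proposition \ref{BV} with $K\equiv1$ then gives the first assertion.

Now let $R$ be in the \textsc{Harrison-Reiman} class, and let $(i,j)$ be critical with $b_i>b_j$. Let $\bar X_k$, with regulator $\bar L_k$, be the one-dimensional reflection of $X_k(0)+b_kt+W_k(t)$. The coordinate $X_k$ is the reflection of this path plus a nonincreasing function. \textsc{Skorokhod}'s formula therefore gives $X_k\le\bar X_k$ and $\mathrm dL_k\ge\mathrm d\bar L_k$. For the same reason, $\bar X_j\le\bar X_i$ after the first zero of $\bar X_j$.

With positive probability, that zero occurs before $T/2$ and $\bar L_i(T)>\bar L_i(T/2)$. On this event $\mathrm dL_i$ charges $\{X_j=0\}$, so (iv) fails.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor2}]
Let $J=\{i,j\}$ be a class with $\delta=b_i-b_j>0$, and put $Y=X_i-X_j$. While the coordinates outside $J$ are positive,
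\begin{equation}\label{dY}
\mathrm dY=\delta\dd t+(1-r_{ji})\dd L_i+(r_{ij}-1)\dd L_j.
\end{equation}
Moreover, $\mathrm dL_i=0$ on $\{Y>0\}$ and $\mathrm dL_j=0$ on $\{Y<0\}$.

Suppose the pair is not trapping. By Lemmas \ref{compare}(b) and \ref{loc}(b), condition (iv) holds for both $(i,j)$ and $(j,i)$ once we show that $\ev U_h(T)\le Ch^{1/4}$. There are two cases.

If $r_{ij}\ge1$, take a bounded $C^1$ function $\phi$ that vanishes on $(-\infty,0]$ and has $\one_{[1,2]}\le\phi'\le1$. Apply \textsc{It\^o}'s formula to $\sqrt h\,\phi(Y/h)\Theta_h$. By \eqref{dY}, the term in $\mathrm dY$ is at least $\delta\dd B_h$. By Lemma \ref{occ}(a), the finite-variation part of $\Theta_h$ has expected variation $O(h^{-1/4})$. Thus $\ev B_h(T)\le Ch^{1/4}$, and Lemma \ref{compare}(a) gives the bound.

If $r_{ij}<1<r_{ji}$, take instead a bounded $\phi$ with $\one_{[-1,1]}\le\phi'\le1$. Apply \textsc{It\^o}'s formula to $h\,\phi(Y/h)\,\Theta_h\,(1-\theta(h^{-1/4}M_J))$. The term in $\mathrm dY$ is at most $\delta\one_{\{M_J\le2h^{1/4}\}}\dd t-C^{-1}\dd U_h$. All other terms have expectation $O(h^{1/2})$. Lemma \ref{occ}(a) gives the bound.

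Now suppose that the pair is trapping, that $Y(0)\ge0$, and that (iv) holds. We argue up to the first zero of a coordinate outside $J$. Since $r_{ji}\le1$, \eqref{dY} shows that $Y$ stays nonnegative. So $\mathrm dL_i$ is carried by $\{X_j=0\}$, and (iv) forces $L_i\equiv0$. With $\bar L_j$ as in the previous proof, we get $Y(t)=Y(0)+\delta t-(1-r_{ij})\bar L_j(t)$.

For some $N$, with positive probability the right side becomes negative before $T$ while $\osc(0,T)\le N$. If the coordinates outside $J$ start above $\kappa N$, they stay positive on this event, and we have a contradiction.

When $d=2$, this argument needs only $Y(0)\ge0$ a.s. By \eqref{dY}, $Y^-(T)\le(Y^-(0)-\delta T)^+$. So stationarity forces $Y(0)\ge0$.
\end{proof}

\end{document}
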